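\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Frobenius groups with noncyclic kernel]{Frobenius groups of automorphisms\\ with noncyclic fixed point free kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Frobenius group $FH$ with kernel $F$ and complement $H$ act on a finite group $G$ so that $C_G(F)=1$ and $C_G(H)$ is nilpotent of class $c$. Khukhro, Makarenko and Shumyatsky bounded the class of $G$ in terms of $c$ and $|H|$ for cyclic $F$, and showed that no bound exists for $FH\cong A_4$. We obtain such a bound for every kernel, abelian or not, provided that $F$ contains no noncyclic chief factor of $FH$ of characteristic at most $|H|(2c)^{|H|-1}$. For given $c$ and $|H|$ this excludes only finitely many modules. An infinite family of examples shows that some must be excluded.
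\end{abstract}
\maketitle

\section{Introduction}

Every group $G$, $F$, $H$ below is finite. A quantity is \emph{$(a,b,\dots)$-bounded} if it is bounded above by a function of $a,b,\dots$ alone. A group with a fixed point free automorphism of prime order $p$ is nilpotent by Thompson \cite{Th}, and its class is $p$-bounded by Higman \cite{Hi}. These theorems set the pattern for the subject: one first restricts the Fitting length, and then the nilpotent groups that remain.

Let a Frobenius group $FH$ with kernel $F$ and complement $H$ act on $G$. The first step is well understood for all kernels. Khukhro \cite{Kh} showed that $G$ and $C_G(H)$ have the same Fitting length when $C_G(F)=1$. For coprime actions with small $C_G(F)$, this persists up to a quotient of bounded order, by Khukhro and Makarenko \cite{KM} and by Ercan and G\"ulo\u{g}lu \cite{EG}.

The second step began with Mazurov's Problem 17.72(a) in the Kourovka Notebook. Makarenko and Shumyatsky \cite{MS} solved it, and Khukhro, Makarenko and Shumyatsky \cite[Theorem 5.8]{KMS} extended the solution as follows.

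\medskip
\textit{If $F$ is cyclic, $C_G(F)=1$ and $C_G(H)$ is nilpotent of class $c$, then $G$ is nilpotent of $(c,|H|)$-bounded class.}
\medskip

They also gave groups of unbounded class admitting $FH\cong A_4$ with $C_G(F)=1$ and $C_G(H)$ abelian. For noncyclic kernels, Caldeira and de Melo \cite{CM} bounded the class when $FH$ is supersolvable, by a function that also depends on $|F|$. Results under stronger hypotheses on the centralizers are in \cite{MC}.

We show that the obstruction seen in $A_4$ is confined to a finite list of small chief factors. Outside that list, neither the order nor the structure of the kernel matters. For $c\geq1$ put
\[
q=|H|,\qquad \rho=q(2c)^{q-1}.
\]
Call a chief factor of $FH$ contained in $F$ \emph{exceptional} if it is a noncyclic $r$-group for a prime $r\leq\rho$. Such a factor has order at most $\rho^q$.

\medskip
\noindent\textbf{Theorem A.} \textit{Let a Frobenius group $FH$ with kernel $F$ and complement $H$ act on a group $G$ so that $C_G(F)=1$ and $C_G(H)$ is nilpotent of class at most $c$. If $FH$ has no exceptional chief factor, then $G$ is nilpotent of $(c,|H|)$-bounded class.}
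\medskip

No coprimeness is assumed. The hypothesis holds for all supersolvable Frobenius groups, so Theorem A contains the results of \cite{MS}, \cite{KMS} and \cite{CM} quoted above and removes $|F|$ from the last of them. It also holds whenever all prime divisors of $|F|$ exceed $\rho$. For the remaining Frobenius groups we prove the following.

\medskip
\noindent\textbf{Theorem B.} \textit{Let any Frobenius group $FH$ act on $G$ so that $C_G(F)=1$ and $C_G(H)$ is nilpotent of class at most $c$. Then $G$ is nilpotent of $(c,d,|H|)$-bounded class in each of the following cases:}

$(i)$ \textit{$G$ has derived length at most $d$;}

$(ii)$ \textit{$F$ is abelian of order coprime to $|G|$, and $C_G(N)$ has derived length at most $d$ for every $H$-invariant subgroup $N\leq F$ of index at most $\rho^q$.}
\medskip

For abelian kernels acting coprimely and given $c$ and $|H|$, part $(ii)$ reduces the whole question to finitely many Frobenius groups $(F/N)H$. In Section 4 we show that Theorem A fails for $(C_r\times C_r)\rtimes C_{r+1}$ for every prime $r$, even with $c=1$.

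We do not determine exactly which exceptional factors cause failure, nor whether $\rho$ can be made independent of $c$. The exponent part of Mazurov's problem is not treated here.

The proof passes to a Lie ring. Independent sequences of weights, and the ideals generated by the corresponding commutators, come from \cite{MS,KMS}. The use of Lemma \ref{KS} along a series with cyclic factors follows \cite{CM}. There are two main new steps. Proposition \ref{crit} reduces nilpotency to the nilpotent action of single homogeneous components. Proposition \ref{comm} supplies this action for solvable subrings and an arbitrary kernel, by adapting Dedekind's proof of the independence of automorphisms.

\section{Preliminaries}

\begin{lemma}[\cite{KMS}, Theorems 2.3 and 2.7(c)]\label{cover}
Let a Frobenius group $FH$ act on $G$.

$(a)$ If $N$ is an $FH$-invariant normal subgroup with $C_N(F)=1$, then $C_{G/N}(H)=C_G(H)N/N$.

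$(b)$ If $C_G(F)=1$ and $C_G(H)$ is nilpotent, then $G$ is nilpotent.
\end{lemma}

Lie algebras are over a commutative ring, and modules are right modules. If $V$ is an $L$-module and $X\subseteq L$, then $VX^j$ denotes the span of the elements $vx_1\cdots x_j$ with $v\in V$ and $x_i\in X$. For the adjoint module we write $[L,{}_jX]$. Gradings are by abelian groups. For a subgroup $K$ of the grading group, $L_K=\bigoplus_{a\in K}L_a$.

\begin{lemma}[\cite{KS}, Theorem 1]\label{KS}
If a Lie ring $L$ is graded by a cyclic group of order $n$ and $[L,{}_uL_0]=0$, then $L$ is solvable of $(n,u)$-bounded derived length.
\end{lemma}

The next lemma is a standard argument going back to Higgins \cite{Hg}.

\begin{lemma}\label{higgins}
Let $L$ be a graded Lie algebra of derived length at most $d$ with at most $s$ nonzero components. If $V$ is an $L$-module with $VL_a^u=0$ for all $a$, then $VL^{(su)^d}=0$.
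\end{lemma}

\begin{proof}
The case $d=0$ is trivial. By induction, the submodules $V_j=V[L,L]^j$ vanish for $j\geq(su)^{d-1}$. On $V_j/V_{j+1}$ the elements of $L$ act as commuting operators. Among any $su$ homogeneous elements there are $u$ of the same degree, so $V_jL^{su}\subseteq V_{j+1}$.
\end{proof}

The following lemma is close to Moens's theorem on arithmetically-free gradings \cite{Mo}. Here the condition on the support is replaced by a condition on the action.

\begin{lemma}\label{few}
Let $L$ be a graded Lie algebra and $V$ a graded $L$-module with at most $s$ nonzero components. If $VL_a^u=0$ for all $a$, including $a=0$, then $VL^N=0$ for an $(s,u)$-bounded number $N$.
\end{lemma}

\begin{proof}
The annihilator of $V$ is a graded ideal, so we may assume that $V$ is faithful. Then the support $X$ of $L$ has at most $s^2$ elements. Also $[L,{}_{2u-1}L_a]=0$ for all $a$, since every term in the associative expansion of such a commutator has $u$ consecutive factors from $L_a$. By Lemma \ref{higgins} it suffices to bound the derived length of $L$.

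Let $\widetilde\Gamma$ be the abelian group with generators $\tilde a$ for $a\in X$, and relations $\tilde a+\tilde b=\tilde e$ whenever $a+b=e$ with $a,b,e\in X$. The elements $\tilde a$ are distinct, and $L$ is graded by $\widetilde\Gamma$. For given $s$ there are finitely many such presentations, and each defines a residually finite group. Hence $\widetilde\Gamma$ has a finite quotient $\Gamma$ of $s$-bounded order in which the $\tilde a$ remain distinct. Thus $L$ is $\Gamma$-graded, with the same nonzero components as before.

We bound the derived length of $L_K$, for $K\leq\Gamma$, by induction on $|K|$. For $K=0$ the algebra $L_K$ is nilpotent of class at most $2u-1$. Otherwise let $K'$ be a maximal subgroup of $K$. The derived length of $L_{K'}$ is bounded, so $[L,{}_vL_{K'}]=0$ for a bounded $v$ by Lemma \ref{higgins}. Now apply Lemma \ref{KS} to the grading of $L_K$ by $K/K'$.
\end{proof}

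For the rest of this section, $H$ is a group of order $q\geq2$ acting on a finite abelian group $\Gamma$, written additively. We assume that no nontrivial element of $H$ fixes a nonzero element of $\Gamma$. Then $h-1$ is bijective on $\Gamma$ for $h\neq1$.

\begin{definition}
A sequence $(a_1,\dots,a_n)$ in $\Gamma$ is \emph{independent} if
\[
a_1h_1+\dots+a_nh_n=a_1+\dots+a_n,\qquad h_j\in H,
\]
holds only when $h_1=\dots=h_n=1$. Otherwise it is \emph{dependent}.
\end{definition}

A one-term sequence $(a)$ is independent exactly when $a\neq0$.

\begin{lemma}\label{count}
$(a)$ If $(a_1,\dots,a_n)$ is independent, then $(a_1,\dots,a_n,b)$ is dependent for at most $(q-1)q^n$ elements $b$.

$(b)$ Any $q^n$ distinct elements of $\Gamma$ include $n$ distinct elements that form an independent sequence.

$(c)$ Let $a$ have order greater than $\rho=q(2c)^{q-1}$. Then the sequence $(b,a,\dots,a)$, with $c$ copies of $a$, is dependent for at most $\rho$ elements $b$.
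\end{lemma}

\begin{proof}
$(a)$ A dependence has the form $b(h-1)=-\sum_ja_j(h_j-1)$ with $h\neq1$, and this equation determines $b$.

$(b)$ After $j<n$ elements have been chosen, part $(a)$ excludes at most $(q-1)q^j+j<q^n$ elements from the next choice.

$(c)$ We first show that $(a,\dots,a)$ is independent. Suppose that $a\alpha=0$, where $\alpha=\sum_{j=1}^c(h_j-1)$ and $H_1=\langle h_1,\dots,h_c\rangle\neq1$. Let $\sigma$ be the sum of the elements of $H_1$. Then $a\sigma$ is fixed by $H_1$, so $a\sigma=0$.

The ring $\Lambda=\mathbb ZH_1/\mathbb Z\sigma$ is a lattice of rank at most $q-1$. Moreover $\Lambda\otimes\mathbb C$ is a unitary $H_1$-module with no nonzero fixed vector. If $\sum_jh_jv=cv$, then the triangle inequality gives $h_jv=v$ for all $j$, and so $v=0$. Thus left multiplication by $\alpha$ is injective, and it has norm at most $2c$. Therefore $D=|\Lambda:\alpha\Lambda|\leq(2c)^{q-1}$. Since $D\in\alpha\Lambda$, we get $Da=0$, a contradiction.

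Now argue as in $(a)$. The sum $\sum_ja(h_j-1)$ depends only on the multiplicities of the nontrivial elements among the $h_j$. So there are at most $(q-1)(c+1)^{q-1}\leq\rho$ possibilities for $b$.
\end{proof}

\begin{proposition}\label{crit}
Let $L$ be a $\Gamma$-graded Lie algebra such that

$(1)$ $[L_{a_0},\dots,L_{a_c}]=0$ for every independent sequence $(a_0,\dots,a_c)$;

$(2)$ $[L,{}_uL_a]=0$ for every $a\in\Gamma$.

\noindent Then $L$ is nilpotent of $(c,q,u)$-bounded class.
\end{proposition}

\begin{proof}
We use induction on $c\geq0$. If $c=0$, then $L=L_0$ and the class is at most $u$.

Let $c\geq1$, and let $x=[x_1,\dots,x_c]$, where $x_j\in L_{a_j}$ and $(a_1,\dots,a_c)$ is independent. By $(1)$ and Lemma \ref{count}$(a)$, there is a set $D$ with $|D|\leq q^{c+1}$ such that $[x,L_b]=0$ for $b\notin D$.

The ideal $V$ generated by $x$ is spanned by the commutators $[x,y_1,\dots,y_k]$ with homogeneous $y_j$. Interchanging two adjacent $y_j$ changes such a commutator by one of the same form with smaller $k$. If some $y_j$ has degree outside $D$, we can move it next to $x$. If $u$ of the $y_j$ have equal degree, we can bring them together. In both cases the result is zero. By induction on $k$, the ideal $V$ is spanned by commutators in which all $y_j$ have degree in $D$ and no degree occurs $u$ times. Hence $V$ has at most $u^{|D|}$ nonzero components.

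By Lemma \ref{few}, $[V,{}_NL]=0$ for a $(c,q,u)$-bounded $N$ that does not depend on $x$. So all such $x$ lie in the term $\zeta_N(L)$ of the upper central series, which is a graded ideal. The quotient $L/\zeta_N(L)$ satisfies $(1)$ and $(2)$ with $c-1$ in place of $c$, and the induction is complete.
\end{proof}

\section{Proof of the theorems}

Fix a Frobenius group $FH$ with $|H|=q$. In this section \emph{bounded} means $(c,q)$-bounded. Let
\[
1=Z_0<Z_1<\dots<Z_t=F
\]
be the upper central series of $F$. By the theorems of Thompson and Higman, applied to an element of prime order in $H$, the number $t$ is $q$-bounded. Each $A_i=Z_i/Z_{i-1}$ is the kernel of a Frobenius group $A_iH$.

Let $R$ be a commutative local ring with maximal ideal $\mathfrak m$ and residue field $k$. Assume that $|F|$ is invertible in $R$ and that $R$ contains a root $\omega$ of the $|F|$-th cyclotomic polynomial. Put $\Gamma_i=\operatorname{Hom}(A_i,\langle\omega\rangle)$, written additively. The group $H$ acts on $\Gamma_i$ by $(ah)(z^h)=a(z)$, and this action is of the kind considered in Section 2.

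For an $RFH$-module $M$ and $a\in\Gamma_i$, set
\[
M_{i,a}=\{x\in C_M(Z_{i-1}):x^z=a(z)x\text{ for all }z\in Z_i\}.
\]
Then $C_M(Z_{i-1})=\bigoplus_aM_{i,a}$, with $M_{i,0}=C_M(Z_i)$ and $M_{i,a}^h=M_{i,ah}$. Each $M_{i,a}$ is $F$-invariant, because $A_i$ is central in $F/Z_{i-1}$. If $C_M(F)=0$, then $M$ is the direct sum of the $M_{i,a}$ with $1\leq i\leq t$ and $a\neq0$. We write $T(x)=\sum_{h\in H}x^h$.

\begin{proposition}\label{comm}
Let $M$ and $V$ be $RFH$-modules with $C_M(F)=0$. Suppose that $V$ is a module over the symmetric algebra $S$ of $M$, that $(vx)^g=v^gx^g$ for $g\in FH$, and that
\[
T(v)\,T(x_1)\cdots T(x_c)=0\qquad\text{for all }v\in V,\ x_j\in M.
\]
Then $VM^w=0$, where $w=tq^nn^q$ and $n=c+q-1$.
\end{proposition}

\begin{proof}
Let $J$ be the annihilator of $V$ in $S$. It is an $FH$-invariant ideal.

\smallskip
\emph{Step 1. For all $x_1,\dots,x_c\in M$ and all $y_g\in M$, $1\neq g\in H$, we have}
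\begin{equation}\label{ded}
T(x_1)\cdots T(x_c)\prod_{g\neq1}(y_g-y_g^g)\in J.
\end{equation}
Call a family $(r_h)_{h\in H}$ in $S$ a \emph{relation} if $\sum_hv^hs^hr_h=0$ for all $v\in V$ and $s\in S$. The hypothesis, applied to $vs$, says that the constant family $r_h=T(x_1)\cdots T(x_c)$ is a relation.

Given a relation $(r_h)$, replace $s$ by $sy_g$ and subtract the original equation multiplied by $y_g^g$. This shows that $\big((y_g^h-y_g^g)r_h\big)_h$ is a relation, and its entry at $h=g$ is zero. After doing this for each $g\neq1$, only the entry at $h=1$ remains. That entry is the element in \eqref{ded}.

\smallskip
\emph{Step 2. For $0\neq a\in\Gamma_i$, every product of $n^q$ elements of $M_{i,a}$ lies in $J$.}

Put $A=A_i$. Let $U$ be the free $R$-module with basis $e_h$, $h\in H$. Make it an $AH$-module by $e_h^z=(ah)(z)e_h$ and $e_h^g=e_{hg}$. For $x\in M_{i,a}$, the map $\pi_x:U\to M$ given by $e_h\mapsto x^h$ commutes with $Z_iH$. For a subset $W\subseteq U$, let $I(W)$ be the ideal of $S$ generated by all $\pi_x(W)$ with $x\in M_{i,a}$. Put $\tau=\sum_he_h$, so that $\pi_x(\tau)=T(x)$. Conjugating \eqref{ded} gives
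\begin{equation}\label{prod}
I(\tau^z)^c\prod_{g\neq1}I\big((u_g-u_g^g)^z\big)\subseteq J
\qquad\text{for all }z\in A,\ u_g\in U.
\end{equation}

Let $\lambda:U\to k$ be a nonzero $R$-linear map. We claim that $z$ and the $u_g$ can be chosen so that $\lambda$ is nonzero on $\tau^z$ and on every $(u_g-u_g^g)^z$.

Let $\Sigma$ be the stabilizer of $\lambda$ in $AH$, and put $B=\Sigma\cap A$. For given $z$, suitable elements $u_g$ exist provided that $\Sigma\cap H^z=1$. By the Schur--Zassenhaus theorem, $\Sigma=B(\Sigma\cap H^{z_0})$ for some $z_0\in A$, and every element of $\Sigma$ of order dividing $q$ is $B$-conjugate into $H^{z_0}$. Distinct conjugates of $H$ meet trivially. Hence $\Sigma\cap H^z=1$ whenever $z\notin z_0B$.

The function
\[
\phi(z)=\lambda(\tau^z)=\sum_h\lambda(e_h)\,(ah)(z)
\]
is a nontrivial linear combination of distinct nontrivial characters $A\to k^\times$. So $\phi\neq0$ and $\sum_z\phi(z)=0$. Also $\phi$ is constant on the cosets of $B$, and $|B|\neq0$ in $k$. Therefore $\phi$ cannot be supported on the single coset $z_0B$. Any $z\notin z_0B$ with $\phi(z)\neq0$ proves the claim.

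Now we show by induction on $j$ that
\[
(M_{i,a})^{n^j}\subseteq J+I(W)\quad\text{whenever $W\leq U$ and $U/W$ is free of rank $j$.}
\]
For $j=0$ this holds because $x=\pi_x(e_1)$. For $j>0$, apply the claim to a nonzero $\lambda$ that vanishes on $W$. By \eqref{prod} we obtain elements $\xi_1,\dots,\xi_n$ outside $W+\mathfrak mU$ with $I(\xi_1)\cdots I(\xi_n)\subseteq J$. Since $R$ is local, each $U/(W+R\xi_l)$ is free of rank $j-1$. By induction,
\[
(M_{i,a})^{n^j}\subseteq\prod_{l=1}^n\big(J+I(W)+I(\xi_l)\big)\subseteq J+I(W).
\]
Taking $W=0$ completes Step 2.

\smallskip
\emph{Step 3.} Let $(a_1,\dots,a_n)$ be independent in $\Gamma_i$, and let $x_j\in M_{i,a_j}$. Substitute these $n$ elements in \eqref{ded}. The result is a sum of terms $\pm x_1^{h_1}\cdots x_n^{h_n}$, and such a term is an eigenvector for $Z_i$ with character $\sum_ja_jh_j$. Only the term $x_1\cdots x_n$ has character $\sum_ja_j$. Since $J$ is $Z_i$-invariant, $x_1\cdots x_n\in J$.

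Finally, consider a product of $w$ elements, each lying in some $M_{i,a}$ with $a\neq0$. At least $q^nn^q$ of the factors have the same $i$. Among these, either one $a$ occurs $n^q$ times, or at least $q^n$ different $a$ occur. The product lies in $J$ by Step 2 in the first case, and by Lemma \ref{count}$(b)$ and Step 3 in the second.
\end{proof}

From now on, $L$ is a Lie $R$-algebra on which $FH$ acts by automorphisms so that $C_L(F)=0$ and $C_L(H)$ is nilpotent of class at most $c$. In particular,
\begin{equation}\label{norm}
[T(x_0),T(x_1),\dots,T(x_c)]=0\qquad\text{for all }x_j\in L.
\end{equation}

\begin{corollary}\label{solv}
If $M$ is an $FH$-invariant subalgebra of $L$ of derived length at most $d$, then $[L,{}_{w^d}M]=0$.
\end{corollary}

\begin{proof}
The case $d=0$ is trivial. The submodules $V_j=[L,{}_j[M,M]]$ are invariant under $M$ and $FH$, and by induction they vanish for $j\geq w^{d-1}$. On $V_j/V_{j+1}$ the elements of $M$ act as commuting operators. By \eqref{norm}, Proposition \ref{comm} applies to this quotient, and so $[V_j,{}_wM]\subseteq V_{j+1}$.
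\end{proof}

\begin{theorem}\label{lie}
If $FH$ has no exceptional chief factor, then $L$ is nilpotent of bounded class.
\end{theorem}

\begin{proof}
We prove by downward induction on $i$ that $C_L(Z_i)$ is nilpotent of bounded class. This suffices because $t$ is bounded. The induction starts with $C_L(Z_t)=0$.

Assume the statement for $i$, and put $E=C_L(Z_{i-1})$. This algebra is $\Gamma_i$-graded, with $E_a=L_{i,a}$ and $E_0=C_L(Z_i)$. We verify the two conditions of Proposition \ref{crit}.

Let $(a_0,\dots,a_c)$ be independent and $x_j\in E_{a_j}$. The component of \eqref{norm} in degree $\sum_ja_j$ is $[x_0,\dots,x_c]$. This proves condition $(1)$. For condition $(2)$, fix $a\in\Gamma_i$.

\emph{Suppose that $a$ has order greater than $\rho$.} For any $b$, the elements $b,b+a,\dots,b+\rho a$ are distinct. By Lemma \ref{count}$(c)$, the sequence $(b+ja,a,\dots,a)$ with $c$ copies of $a$ is independent for some $j\leq\rho$. Since $[E_b,{}_jE_a]\subseteq E_{b+ja}$, condition $(1)$ gives $[E,{}_{\rho+c}E_a]=0$.

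\emph{Suppose that $a$ has order at most $\rho$.} This includes $a=0$. Let $K$ be the subgroup generated by the $H$-orbit of $a$, so that $|K|\leq\rho^q$. The $H$-composition factors of $K$ are dual to $H$-composition factors of $A_i$, which are chief factors of $FH$. Their characteristics are at most $\rho$, so by hypothesis they have prime order. Hence there is a series of $H$-invariant subgroups
\[
0=K_0<K_1<\dots<K_s=K
\]
of bounded length, with cyclic factors of order at most $\rho$.

Each $E_{K_j}$ is an $FH$-invariant subalgebra, and $E_{K_0}=E_0$ has bounded derived length. If $E_{K_j}$ has bounded derived length, then $[L,{}_vE_{K_j}]=0$ for a bounded $v$ by Corollary \ref{solv}. Lemma \ref{KS}, applied to the grading of $E_{K_{j+1}}$ by $K_{j+1}/K_j$, then bounds the derived length of $E_{K_{j+1}}$. So $E_K$ has bounded derived length. By Corollary \ref{solv} again, $[E,{}_uE_a]=0$ for a bounded $u$.

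Thus condition $(2)$ holds, and $E$ is nilpotent of bounded class.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{cover}$(b)$, the group $G$ is nilpotent. We may therefore assume that $G$ is a nontrivial $\ell$-group for a prime $\ell$. Write $F=O_\ell(F)\times O_{\ell'}(F)$. If $C_G(O_{\ell'}(F))$ were nontrivial, then $O_\ell(F)$ would fix a nontrivial element of it. So we may replace $F$ by $O_{\ell'}(F)$, which preserves all the hypotheses.

Let $L(G)=\bigoplus_j\gamma_j(G)/\gamma_{j+1}(G)$ be the associated Lie ring. It has the same class as $G$. By coprime action, $C_{L(G)}(F)=0$. By Lemma \ref{cover}$(a)$, the fixed points of $H$ in each factor $\gamma_j(G)/\gamma_{j+1}(G)$ are images of elements of $C_G(H)$. Hence $C_{L(G)}(H)$ is nilpotent of class at most $c$.

Let $R$ be the ring of integers of $\mathbb Q_\ell(\omega)$, and put $L=L(G)\otimes_{\mathbb Z_\ell}R$. Since $R$ is free over $\mathbb Z_\ell$, this extension preserves the class and commutes with taking fixed points. Theorem \ref{lie} now applies to $L$.
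\end{proof}

\begin{proof}[Proof of Theorem B]
Pass to $L$ as in the preceding proof. In case $(i)$, the algebra $L$ has derived length at most $d$. Corollary \ref{solv} with $M=L$ shows that its class is at most $w^d$.

In case $(ii)$, the kernel $F$ is unchanged by the reduction, and $t=1$. In the proof of Theorem \ref{lie}, the hypothesis on chief factors was used only to bound the derived length of $E_K$. Here $E_K=C_L(N)$, where $N$ is the common kernel of the characters in $K$. This subgroup is $H$-invariant of index $|K|\leq\rho^q$. By coprime action, $C_L(N)$ is spanned by images of elements of $C_G(N)$, so it has derived length at most $d$. The rest of that proof is unchanged.
\end{proof}

\section{Exceptional kernels}

For $r=2$ the following statement is the example of \cite{KMS}. The action on $\mathfrak{sl}_r$ used in the proof is familiar from orthogonal decompositions of Lie algebras \cite{KT}.

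\begin{proposition}
For every prime $r$ there is a Frobenius group $FH$ with $F\cong C_r\times C_r$ and $H\cong C_{r+1}$ that acts coprimely on nilpotent groups $G$ of arbitrarily large class, with $C_G(F)=1$ and $C_G(H)$ abelian.
\end{proposition}

\begin{proof}
Choose a prime $\ell\nmid r(r+1)$ and a primitive $r$-th root of unity $\zeta\in\overline{\mathbb F}_\ell$. The matrix algebra $M_r(\overline{\mathbb F}_\ell)$ has generators $X,Y$ with defining relations $X^r=Y^r=1$ and $XY=\zeta YX$. The images of $X$ and $Y$ generate a self-centralizing subgroup $F\cong C_r\times C_r$ of $PGL_r(\overline{\mathbb F}_\ell)$.

An element of $SL_2(r)$ sends $X,Y$ to two monomials in $X,Y$ which, after scaling, satisfy the same relations. By the Skolem--Noether theorem, it is induced by the normalizer of $F$. The elements of norm $1$ in $\mathbb F_{r^2}$ form a cyclic subgroup of order $r+1$ in $SL_2(r)$ acting semiregularly on $F\setminus\{1\}$. By the Schur--Zassenhaus theorem this subgroup lifts to a complement $H$. Then $FH$ is a Frobenius group, contained in $PGL_r(k)$ for some finite field $k$ with $X,Y\in M_r(k)$.

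The $r^2$ monomials $X^iY^j$ afford the $r^2$ characters of $F$, once each. So $F$ centralizes only the scalars, and $H$ permutes the other $r^2-1$ eigenspaces semiregularly. The centralizer of $H$ in $M_r(k)$ therefore has dimension $1+(r^2-1)/(r+1)=r$. A matrix whose centralizer has dimension $r$ is nonderogatory, so this centralizer is commutative.

Now let
\[
G=\{g\in SL_r(k[x]/(x^{m+1})):g\equiv1\bmod x\},
\]
with $FH$ acting by conjugation. Then $C_G(H)$ is abelian. The group $C_G(F)$ consists of scalar matrices of determinant $1$ in the $\ell$-group $G$, so it is trivial. Since $\mathfrak{sl}_r(k)$ is perfect, $G$ has class $m$.
\end{proof}

In particular, the bound $\rho$ in the definition of an exceptional factor cannot in general be lowered below $|H|-1$.

\begin{thebibliography}{99}

\bibitem{CM} J. Caldeira and E. de Melo, Supersolvable Frobenius groups with nilpotent centralizers, J. Pure Appl. Algebra 223 (2019), 1210--1216.

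\bibitem{EG} G. Ercan and \.{I}. \c{S}. G\"ulo\u{g}lu, Frobenius groups of automorphisms with almost fixed point free kernel, arXiv preprint, July 2018.

\bibitem{Hg} P. J. Higgins, Lie rings satisfying the Engel condition, Proc. Cambridge Philos. Soc. 50 (1954), 8--15.

\bibitem{Hi} G. Higman, Groups and rings having automorphisms without non-trivial fixed elements, J. London Math. Soc. 32 (1957), 321--334.

\bibitem{Kh} E. I. Khukhro, Fitting height of a finite group with a Frobenius group of automorphisms, J. Algebra 366 (2012), 1--11.

\bibitem{KM} E. I. Khukhro and N. Yu. Makarenko, Finite groups and Lie rings with a metacyclic Frobenius group of automorphisms, arXiv:1301.3409.

\bibitem{KMS} E. I. Khukhro, N. Yu. Makarenko and P. Shumyatsky, Frobenius groups of automorphisms and their fixed points, Forum Math. 26 (2014), 73--112.

\bibitem{KS} E. I. Khukhro and P. Shumyatsky, Fixed points of automorphisms of Lie rings and locally finite groups, Algebra and Logic 34 (1995), 395--405.

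\bibitem{KT} A. I. Kostrikin and P. H. Tiep, Orthogonal Decompositions and Integral Lattices, de Gruyter, Berlin, 1994.

\bibitem{MS} N. Yu. Makarenko and P. Shumyatsky, Frobenius groups as groups of automorphisms, Proc. Amer. Math. Soc. 138 (2010), 3425--3436.

\bibitem{MC} E. de Melo and J. Caldeira, Non-metacyclic groups acting with nilpotent centralizers, arXiv:2305.07177.

\bibitem{Mo} W. A. Moens, Arithmetically-free group-gradings of Lie algebras: II, arXiv:1605.05090.

\bibitem{Th} J. G. Thompson, Finite groups with fixed-point-free automorphisms of prime order, Proc. Nat. Acad. Sci. U.S.A. 45 (1959), 578--581.

\end{thebibliography}

\end{document}
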